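\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{custom}{}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\init}{in}
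\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\lex}{\mathrm{lex}}

\title[The Lexicographic Generic Initial Ideal of Pure Powers]{The Lexicographic Generic Initial Ideal of a Monomial Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generic initial ideal, monomial complete intersection, standard monomial, sumset, value semigroup, Newton--Okounkov body.}

\begin{document}

\begin{abstract}
We determine the lexicographic generic initial ideal of $\langle x_1^{a_1},\ldots,x_n^{a_n}\rangle$ for all exponents and any number of variables. Its standard monomials form a sumset of explicit sets of lattice points in simplices. We read off its minimal generators and its Betti numbers. As a consequence, the value semigroup of $(\PP^1)^n$ for a general infinitesimal flag is finitely generated, which refines results of Fulger--Lozovanu and Lu on Newton--Okounkov bodies. For products of planes this fails: we show that the generic infinitesimal Newton--Okounkov body of an ample line bundle need not be a polytope, both on $(\PP^2)^{10}$ and on a threefold.
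\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The generic initial ideal of a homogeneous ideal is its initial ideal after a general linear change of coordinates. It depends on a monomial ordering. For the reverse lexicographic ordering, it describes general linear sections. For the lexicographic ordering, it describes general projections, as was worked out for points and curves in~\cite{CS}. A general change of coordinates destroys any monomial structure, so that generic initial ideals are hard to write down even for monomial ideals. In this article, we treat ideals generated by powers of the variables.

Let $R=\CC[x_1,\ldots,x_n]$ with $x_1\succ\cdots\succ x_n.$ For $d\in\NN^n,$ denote by $I_d$ the ideal $\langle x_1^{d_1+1},\ldots,x_n^{d_n+1}\rangle.$ We may and do assume that $d_1\le\cdots\le d_n.$

\begin{custom}[Question~\ref{question gin}]
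What is the generic initial ideal of $I_d$?
\end{custom}

Harima, Sakaki, and Wachi~\cite{HSW} point out that this is not known in general. For the reverse lexicographic ordering, it was answered in three variables in~\cite{ACP,Cim}, and in four variables with one exponent equal to two in~\cite{HSW}. We give a complete answer for the lexicographic ordering. For $0\le c\le n$ and $h\ge1,$ put
$$F_c\coloneqq\big\{\beta\in\NN^n \mid \beta_i=0\text{ for all } i<c+|\beta|\big\},\qquad c_h\coloneqq\#\{j\mid d_j<h\},$$
where $|\beta|=\beta_1+\cdots+\beta_n.$

\begin{custom}[Theorem~\ref{thm main}]
The monomial $x^\beta$ lies outside of $\gin_\lex(I_d)$ if and only if $\beta$ lies in the sumset $F_{c_1}+F_{c_2}+\cdots+F_{c_{d_n}}.$
\end{custom}

The proof takes place in the inverse system of the ideal, where polynomials can be multiplied. We first settle the case $d\in\{0,1\}^n,$ which gives the sets $F_c.$ We then distribute the variables of a monomial over $d_n$ factors of this kind, and count the monomials for which this succeeds. The same count yields the generators.

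\begin{custom}[Theorem~\ref{thm generators}]
Let $a_j=d_j+1.$ The ideal $\gin_\lex(I_d)$ has $1+a_1+a_1a_2+\cdots+a_1\cdots a_{n-1}$ minimal generators, which are indexed by explicit words. Its $k$-th Betti number is $\sum_{i=1}^n\binom{i-1}{k}a_1\cdots a_{i-1}.$
\end{custom}

The combinatorics has a predecessor in differential algebra. Ait El Manssour and Pogudin~\cite{AEMP} determined the lexicographic initial ideal of the differential ideal generated by $x^p,$ proving a conjecture of Afsharijoo. Its standard monomials are the products of $p-1$ so-called \emph{fair} monomials. The fair monomials in $x,x',\ldots,x^{(n-1)}$ are those with exponent vector in $F_0,$ and we borrow from~\cite{AEMP} the idea of cutting a monomial into consecutive factors of this shape. For equal exponents, Theorem~\ref{thm main} thus produces the same monomials as their theorem, for a different ideal. Our proof does not use their theorem.

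The asymptotic shape of the standard monomials is a Newton--Okounkov body. Fulger and Lozovanu~\cite{FL} computed the generic infinitesimal Newton--Okounkov body of a product of curves for equal degrees, and for arbitrary degrees up to dimension three. Lu~\cite{Lu} recently settled all degrees, expressing the body as a Minkowski sum of simplices. A convex body determines neither the standard monomials for a given $d$ nor whether the underlying semigroup is finitely generated. Theorem~\ref{thm main} gives both, and Lu's formula follows by taking convex hulls.

\begin{custom}[Corollary~\ref{cor semigroup}]
The multigraded value semigroup of $(\PP^1)^n$ for a general infinitesimal flag is generated by $3^n-1$ explicit elements.
\end{custom}

In Section~\ref{section bodies}, we also show that this behavior is special to the lexicographic ordering and to curves. We do not determine the reverse lexicographic generic initial ideal of~$I_d.$ A theorem of Nagata implies that its semigroup is not finitely generated in general, see Remark~\ref{remark revlex}. If lines are replaced by planes, even the convex body stops being a polytope.

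\begin{custom}[Theorem~\ref{thm nonpolyhedral}]
The generic infinitesimal Newton--Okounkov body of an ample line bundle at a very general point need not be a polytope. There are examples on $(\PP^2)^{10}$ and on a smooth rational threefold.
\end{custom}

K\"uronya, Lozovanu, and Maclean~\cite{KLM} proved that Newton--Okounkov bodies on surfaces are polygons, so dimension three is minimal. They also constructed non-polyhedral bodies for flags which are not infinitesimal. As they do, we detect non-polyhedrality on a surface in the flag. In our case that surface is a linear plane, and the complexity comes from ten base points on it. We use an irrational nef class on their blow-up, of the kind studied by Ciliberto, Miranda, and Ro\'e~\cite{CMR}.

\section{Inverse systems and products of linear forms}\label{section inverse}

\subsection{Standard monomials}
In this section, we translate the problem into one about products of linear forms. For background on generic initial ideals, we refer to \cite[Chapter~15]{Eis}.

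Let $S=\CC[y_1,\ldots,y_n],$ on which $x_i$ acts as $\partial/\partial y_i.$ This action gives a perfect pairing between $R_m$ and $S_m.$ The \emph{inverse system} $I^\perp\subseteq S$ of a homogeneous ideal $I\subseteq R$ is the direct sum of the orthogonal complements of the $I_m.$

For $0\neq f\in S,$ denote by $v(f)\in\NN^n$ the exponent vector of the lexicographically \emph{smallest} monomial in the lowest-degree homogeneous part of $f.$ For a subspace $V\subseteq S,$ we write $v(V)$ for $v(V\setminus\{0\}).$ Then $v(ff')=v(f)+v(f'),$ and $\#v(V)=\dim V$ if $V$ is finite-dimensional.

\begin{lemma}\label{lemma duality}
Let $I\subseteq R$ be a homogeneous ideal. Then $x^\beta\notin\init_\lex(I)$ if and only if $\beta\in v(I^\perp).$
\end{lemma}
\begin{proof}
Let $f\in I^\perp$ be homogeneous with $v(f)=\beta,$ and suppose that a form $f'\in I$ has leading monomial $x^\beta.$ Then $\beta$ is the only exponent vector which occurs in both. Hence $f$ and $f'$ are not orthogonal, a contradiction. This proves one inclusion. In each degree $m,$ both sets have $\dim(R/I)_m$ elements.
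\end{proof}

For an invertible matrix $g=(g_{ji}),$ put $L_j=\sum_ig_{ji}x_i,$ so that
$$gI_d=\langle L_1^{d_1+1},\ldots,L_n^{d_n+1}\rangle.$$
Let $\ell_1,\ldots,\ell_n\in S_1$ be the basis dual to $L_1,\ldots,L_n.$ The inverse system of $gI_d$ is
$$V_d\coloneqq\operatorname{span}\{\ell_1^{\alpha_1}\cdots\ell_n^{\alpha_n}\mid 0\le\alpha_j\le d_j\}.$$
It has dimension $\prod_j(d_j+1).$ We use the notation $V_d$ for all $d\in\NN^n,$ ordered or not. Note that $V_d\cdot V_{d'}\subseteq V_{d+d'}.$

\begin{definition}
The invertible matrix $g$ is \emph{uniform} if, for each $1\le k\le n,$ any $k$ of the forms $\ell_1,\ldots,\ell_n$ are linearly independent on the subspace $\{y_1=\cdots=y_{n-k}=0\}.$
\end{definition}

\begin{remark}\label{remark uniform}
By Jacobi's formula for the minors of an inverse matrix, $g$ is uniform if and only if, for each $r,$ all $r\times r$ minors of its first $r$ columns are nonzero. Hence uniform matrices form a nonempty Zariski open set. It contains every Vandermonde matrix $(t_j^{i-1})_{j,i}$ with distinct $t_1,\ldots,t_n.$
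\end{remark}

\subsection{Squarefree products}
The following lemma is known, see~\cite{Toh}. We include its short proof, since we will use the lemma in two different situations.

\begin{lemma}\label{lemma products}
Let $\lambda_1,\ldots,\lambda_r$ be linear forms on a finite-dimensional vector space $W,$ and let $m\ge0.$ Suppose that at each nonzero point of $W,$ at least $m$ of the $\lambda_j$ do not vanish. Then the products $\lambda_{j_1}\cdots\lambda_{j_m}$ with $j_1<\cdots<j_m$ span $\Sym^mW^*.$
\end{lemma}
\begin{proof}
We use induction on $r.$ If $m=0$ or $W=0,$ there is nothing to show. Otherwise, we may assume that $\lambda_r\neq0.$ Let $W'$ be its kernel. The forms $\lambda_1,\ldots,\lambda_{r-1}$ satisfy the hypothesis for $m-1$ on $W,$ and for $m$ on $W'.$ The claim follows from the exact sequence
$$0\longrightarrow\Sym^{m-1}W^*\xrightarrow{\ \cdot\lambda_r\ }\Sym^mW^*\longrightarrow\Sym^m(W')^*\longrightarrow0$$
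and the induction hypothesis for its two outer terms.
\end{proof}

For $T\subseteq\{1,\ldots,n\},$ let $\chi^T\in\{0,1\}^n$ be its indicator vector.

\begin{proposition}\label{prop squarefree}
Let $g$ be uniform and $\#T=n-c.$ Then $v(V_{\chi^T})=F_c.$
\end{proposition}
\begin{proof}
Both sets contain $0.$ Let $\beta\in F_c$ with $m=|\beta|\ge1.$ Then $y^\beta$ is a monomial in the coordinates of
$$W=\{y_1=\cdots=y_{c+m-1}=0\},$$
a space of dimension $k=n-c-m+1.$ By uniformity, at most $k-1$ of the forms $\ell_j,$ $j\in T,$ vanish at any nonzero point of $W.$ So at least $(n-c)-(k-1)=m$ of them do not. By Lemma~\ref{lemma products}, some $f\in V_{\chi^T},$ homogeneous of degree $m,$ restricts to $y^\beta$ on $W.$ Every other monomial of $f$ is divisible by one of $y_1,\ldots,y_{c+m-1},$ and hence is lexicographically larger than $y^\beta.$ Thus $v(f)=\beta,$ and $F_c\subseteq v(V_{\chi^T}).$

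There are $\binom{n-c}{m}$ monomials of degree $m$ in $n-c-m+1$ variables. Therefore $\#F_c=2^{n-c}=\dim V_{\chi^T},$ and the inclusion is an equality.
\end{proof}

\section{Describing $\gin_\lex(I_d)$ by sumsets and words}\label{section gin}

Throughout this section, $d_1\le\cdots\le d_n,$ and we set $d_{n+1}\coloneqq d_n.$ Recall that $c_h=\#\{1\le j\le n\mid d_j<h\}.$ For $1\le i\le n$ and $h\ge1,$ we have
\begin{equation}\label{eq ch}
c_h<i\quad\Longleftrightarrow\quad h\le d_i.
\end{equation}

\subsection{The standard monomials of $\gin_\lex(I_d)$}
We turn to the lexicographic case of our question.

\begin{question}\label{question gin}
What is the generic initial ideal of $I_d$?
\end{question}

We encode monomials by weakly increasing words. The word $w=i_1i_2\cdots i_m$ stands for the monomial $x_w\coloneqq x_{i_1}x_{i_2}\cdots x_{i_m}.$ We allow an extra letter $n+1,$ which serves as padding, and put $x_{n+1}\coloneqq1.$

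\begin{definition}\label{def full}
Let $1\le i\le n+1.$ A \emph{full word of type $i$} is a weakly increasing word in the letters $1,\ldots,i$ which is a concatenation $B_1B_2\cdots B_{d_i}$ of $d_i$ nonempty \emph{blocks} with the following property: if $s_h$ is the first letter of $B_h,$ then $B_h$ has length $s_h-c_h.$
\end{definition}

The blocks are recovered from the word by reading it from left to right. In particular, no full word is a proper prefix of another one of the same type. Hence different full words $w$ of type $n+1$ give different monomials $x_w.$ We illustrate the definition and the results of this section first.

\begin{example}[$d=(1,2,2)$]\label{example 122}
Here $I_d=\langle x_1^2,x_2^3,x_3^3\rangle,$ $c_1=0,$ and $c_2=1.$ The sets $F_0$ and $F_1$ correspond to
$$\{1,x_1,x_2,x_3,x_2^2,x_2x_3,x_3^2,x_3^3\}\qquad\text{and}\qquad\{1,x_2,x_3,x_3^2\}.$$
Their pairwise products are the $18=2\cdot3\cdot3$ monomials
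$$x_1x_2,\quad x_2^3,\quad x_1x_3^k\ (k\le2),\quad x_2^2x_3^k\ (k\le2),\quad x_2x_3^k\ (k\le3),\quad x_3^k\ (k\le5).$$
With bars between the blocks, the full words of types $1,$ $2,$ and $3$ are
$$1;\qquad 1|2,\ \ 22|2;\qquad 1|2,\ \ 1|33,\ \ 22|2,\ \ 22|33,\ \ 23|33,\ \ 333|33.$$
Appending to each word its type gives the generators of
$$\gin_\lex(I_d)=\langle x_1^2,\ x_1x_2^2,\ x_2^4,\ x_1x_2x_3,\ x_1x_3^3,\ x_2^3x_3,\ x_2^2x_3^3,\ x_2x_3^4,\ x_3^6\rangle.$$
\end{example}

\begin{lemma}\label{lemma count}
For $1\le i\le n+1,$ there are exactly $\prod_{j<i}(d_j+1)$ full words of type $i.$
\end{lemma}
\begin{proof}
Put $D=d_i.$ Fix the first letters $s_1\le\cdots\le s_D\le i$ of the blocks, where $s_h>c_h,$ and put $s_{D+1}=i.$ The remaining $s_h-1-c_h$ letters of $B_h$ form an arbitrary multiset with entries in $\{s_h,\ldots,s_{h+1}\}.$ So the number of full words with these first letters is
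\begin{equation}\label{eq binomials}
\prod_{h=1}^{D}\binom{s_{h+1}-1-c_h}{s_h-1-c_h}.
\end{equation}

Now consider a vector $u\in\prod_{j<i}\{0,\ldots,d_j\},$ and let $A_h=\{j<i\mid u_j<h\}.$ This defines a bijection from the set of such vectors onto the set of chains
$$A_1\subseteq\cdots\subseteq A_D\subseteq A_{D+1}=\{1,\ldots,i-1\}\quad\text{with}\quad\{1,\ldots,c_h\}\subseteq A_h\text{ for all }h\le D.$$
Indeed, the chain records an arbitrary vector with entries in $\{0,\ldots,D\},$ and the inclusions on the right say that $d_j<h$ implies $u_j<h.$ Let us count the chains with $\#A_h=s_h-1$ by choosing $A_D,A_{D-1},\ldots,A_1$ in this order. The set $A_h$ consists of $\{1,\ldots,c_h\}$ and of $s_h-1-c_h$ out of the $s_{h+1}-1-c_h$ other elements of $A_{h+1}.$ We obtain~\eqref{eq binomials} again. Summing over $s_1,\ldots,s_D$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm main}
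For every uniform matrix $g,$ we have $\init_\lex(gI_d)=\gin_\lex(I_d).$ For $\beta\in\NN^n,$ the following are equivalent:
\begin{enumerate}
\item $x^\beta=x_w$ for a full word $w$ of type $n+1$;
\item $\beta\in F_{c_1}+F_{c_2}+\cdots+F_{c_{d_n}}$;
\item $x^\beta\notin\gin_\lex(I_d).$
\end{enumerate}
\end{theorem}
\begin{proof}
Let $g$ be uniform. Denote by $\Sigma_1$ and $\Sigma_2$ the sets of vectors satisfying (1) and~(2), respectively. We show that $\Sigma_1\subseteq\Sigma_2\subseteq v(V_d).$

Let $w=B_1\cdots B_{d_n}$ be a full word of type $n+1,$ and write $x_{B_h}=x^{\gamma}.$ Then $|\gamma|\le s_h-c_h,$ and $\gamma_i=0$ for all $i<s_h.$ Since $c_h+|\gamma|\le s_h,$ we get $\gamma\in F_{c_h}.$ Summing over the blocks shows that $\Sigma_1\subseteq\Sigma_2.$

Next, let $T_h=\{1\le j\le n\mid d_j\ge h\}.$ Then $\#T_h=n-c_h$ and $d=\chi^{T_1}+\cdots+\chi^{T_{d_n}}.$ Therefore $V_{\chi^{T_1}}\cdots V_{\chi^{T_{d_n}}}\subseteq V_d.$ By Proposition~\ref{prop squarefree} and the additivity of $v,$ we get $\Sigma_2\subseteq v(V_d).$

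By Lemma~\ref{lemma count},
$$\#\Sigma_1=\prod_{j=1}^n(d_j+1)=\dim V_d=\#v(V_d).$$
So the three sets coincide. By Lemma~\ref{lemma duality}, they consist of the exponent vectors of the monomials outside of $\init_\lex(gI_d).$ This ideal is thus the same for all uniform $g,$ and it is the generic initial ideal by Remark~\ref{remark uniform}.
\end{proof}

\begin{remark}
In general, $\gin_\lex(I_d)$ is not a lexsegment ideal. For $d=(3,3,3),$ it contains $x_2^7$ but not $x_1x_3^6.$ Neither are its standard monomials all the lattice points of their convex hull. For $d=(1,1,1,1),$ the vectors $(0,2,0,0)$ and $(0,0,0,4)$ lie in $F_0,$ whereas their midpoint does not.
\end{remark}

\subsection{The minimal generators of $\gin_\lex(I_d)$}
For a monomial $u\ne1,$ let $\max(u)$ be the largest index of a variable dividing $u.$ In characteristic zero, a generic initial ideal $J$ is strongly stable \cite[Section~15.9]{Eis}. Consequently, a monomial $u\in J$ is a minimal generator if and only if $u/x_{\max(u)}\notin J.$ By Eliahou and Kervaire~\cite{EK}, the $k$-th Betti number of $J$ is the sum of $\binom{\max(u)-1}{k}$ over the minimal generators $u.$

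\begin{theorem}\label{thm generators}
The minimal generators of $\gin_\lex(I_d)$ are the monomials $x_wx_i,$ where $1\le i\le n$ and $w$ is a full word of type $i.$ With $a_j=d_j+1,$ the $k$-th Betti number of $\gin_\lex(I_d)$ is
$$\sum_{i=1}^n\binom{i-1}{k}\,a_1\cdots a_{i-1}.$$
\end{theorem}
\begin{proof}
Let $w$ be a weakly increasing word in the letters $1,\ldots,i,$ where $i\le n.$ By Theorem~\ref{thm main}, $x_w$ is standard if and only if $w$ becomes a full word of type $n+1$ after appending letters $n+1.$ This is the case if $w$ is full of type $i.$ So suppose that $x_w$ is standard. We have to show that $x_wx_i$ is not standard if and only if $w$ is full of type $i.$

Let $B_1,\ldots,B_h$ be those blocks of the padded word which meet $w,$ with $h=0$ if $w$ is empty. If $h\ge1,$ then $c_h<s_h\le i.$ Hence $h\le d_i$ by~\eqref{eq ch}.
\begin{itemize}
\item[Case 1.] The block $B_h$ contains the letter $n+1.$ Then $w$ is not full. Replacing the first letter $n+1$ by $i$ gives another full word of type $n+1,$ so $x_wx_i$ is standard.
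\item[Case 2.] We have $w=B_1\cdots B_h$ and $h<d_i.$ Then $w$ is not full of type $i.$ By~\eqref{eq ch}, $i>c_{h+1},$ so the letter $i$ can start block number $h+1.$ Padding shows that $x_wx_i$ is standard.
\item[Case 3.] We have $w=B_1\cdots B_h$ and $h=d_i.$ Then $w$ is full of type $i.$ By~\eqref{eq ch}, $i\le c_{h+1},$ so the letter $i$ cannot start a further block. Thus $x_wx_i$ is not standard.
\end{itemize}
This proves the first statement. By Lemma~\ref{lemma count}, there are $a_1\cdots a_{i-1}$ minimal generators $u$ with $\max(u)=i,$ which gives the Betti numbers.
\end{proof}

\section{Value semigroups and Newton--Okounkov bodies}\label{section bodies}

Let $X$ be a smooth projective variety of dimension $n$ with an ample line bundle $\cL.$ Fix a point $p\in X$ and a basis $y_1,\ldots,y_n$ of the cotangent space at $p.$ A nonzero section of $\cL^{\otimes k}$ has an initial form at $p,$ which is an element of $S$ up to a scalar, and we apply $v$ to it. The closure of
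$$\bigcup_{k\ge1}\tfrac1k\,v\big(H^0(X,\cL^{\otimes k})\big)$$
is a convex body $\Delta_p(\cL)\subseteq\RR^n.$ Up to the unimodular map $\beta\mapsto(|\beta|,\beta_1,\ldots,\beta_{n-1}),$ it is the \emph{infinitesimal Newton--Okounkov body} of Lazarsfeld and Musta\c{t}\u{a}. It is the same for all very general bases \cite[Section~5]{LM}, and is then called \emph{generic}.

\subsection{Products of lines}
Let $X=(\PP^1)^n,$ with affine coordinates $\ell_1,\ldots,\ell_n$ centered at~$p.$ Then $H^0(X,\cO(d))=V_d.$ The \emph{multigraded value semigroup} is
$$\Gamma\coloneqq\{(d,\beta)\in\NN^n\times\NN^n\mid\beta\in v(V_d)\}.$$

\begin{corollary}\label{cor semigroup}
If $g$ is uniform, then $\Gamma$ is generated by the $3^n-1$ elements $(\chi^T,\beta),$ where $\emptyset\ne T\subseteq\{1,\ldots,n\}$ and $\beta\in F_{n-\#T}.$
\end{corollary}
\begin{proof}
These elements lie in $\Gamma$ by Proposition~\ref{prop squarefree}, and there are $2^{\#T}$ of them for each $T.$ Uniformity is invariant under permuting the $\ell_j.$ So Theorem~\ref{thm main} applies to every $d\in\NN^n,$ and writes each $(d,\beta)\in\Gamma$ as a sum of such elements with $T=\{j\mid d_j\ge h\},$ $h=1,2,\ldots$
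\end{proof}

\begin{remark}
Let $X$ be a product of $n$ curves of genus at most $\gamma,$ and let $\cL$ be a box product of line bundles of degrees $1\le d_1\le\cdots\le d_n.$ By Riemann--Roch, for $k>2\gamma$ the span of the initial forms of $H^0(X,\cL^{\otimes k})$ lies between $V_{(k-2\gamma)d}$ and $V_{kd}.$ The convex hull of $F_c$ is the simplex whose vertices are the origin and $i-c$ times the $i$-th unit vector, for $c<i\le n.$ Hence Theorem~\ref{thm main} gives
$$\Delta_p(\cL)=\sum_{c=0}^{n-1}(d_{c+1}-d_c)\conv(F_c),\qquad d_0\coloneqq0,$$
for every uniform $g.$ This recovers the Minkowski formula of~\cite{Lu}.
\end{remark}

\begin{remark}\label{remark revlex}
Corollary~\ref{cor semigroup} has no analog for the reverse lexicographic ordering. Take $n=16,$ and consider all pairs $(k,\beta)$ such that $x^\beta$ is standard for $gI_{(k,\ldots,k)}$ in that ordering, with $g$ very general. They form a semigroup, since the proof of Lemma~\ref{lemma duality} works for every ordering. Reverse lexicographic initial ideals are compatible with setting the last variables to zero \cite[Proposition~15.12]{Eis}. So there is a standard monomial of degree $m$ in $x_1,x_2,x_3$ if and only if there is a plane curve of degree $m$ with multiplicity at least $m-k$ at $16$ very general points. Nagata~\cite{Nag59} proved that, for $m>k,$ such a curve satisfies $m>4(m-k).$ Conversely, a parameter count gives such curves for every fixed ratio $m/k<4/3$ and large $k.$ Thus, among the pairs with $k\geq 1$ and $\beta_4=\cdots=\beta_{16}=0,$ the supremum $4/3$ of $|\beta|/k$ is not attained. In a finitely generated semigroup, it would be attained at a generator.
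\end{remark}

\subsection{Products of planes}
We now replace the powers of single variables by powers of ideals generated by two variables. Geometrically, this replaces lines by planes.

Let $p_1,\ldots,p_{10}\in\PP^2$ be very general points, and let $Y$ be their blow-up. Denote by $H$ the class of a line, by $E_j$ the exceptional curves, and by $K=-3H+\sum_jE_j$ the canonical class. We use the classical fact that the Cremona group preserves the nef cone of $Y,$ see~\cite{Nag60,CMR}. This group is generated by the permutations of the $E_j$ and the reflection in $H-E_1-E_2-E_3.$ It also preserves $K,$ the intersection form, and the set of classes $N$ with $N^2\ge0$ and $N\cdot H>0.$ Irrational nef classes orthogonal to $K$ were exhibited in~\cite{CMR}. We need one in a prescribed position, and obtain it by the usual Cremona reduction.

\begin{lemma}\label{lemma nef}
Every real class $N$ on $Y$ with $N^2=N\cdot K=0$ and $N\cdot H>0$ is nef.
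\end{lemma}
\begin{proof}
Since $K^2=-1,$ the equation $N^2=0$ defines a smooth quadric in $\PP(K^\perp).$ It contains the rational point $C=3H-E_1-\cdots-E_9,$ so its rational points are dense in its real points. As the nef cone is closed, we may assume that $N=tH-\sum_jm_jE_j$ is integral, with $m_1\ge\cdots\ge m_{10}.$ If $t<m_1+m_2+m_3,$ the reflection lowers the positive integer $t.$ So we may also assume that $t\ge m_1+m_2+m_3.$

We have $\sum_jm_j=3t$ and $\sum_jm_j^2=t^2.$ From $m_1+\cdots+m_9\le3t$ we get $m_{10}\ge0.$ Moreover $m_3>0,$ for otherwise $3t=m_1+m_2\le t.$ Using $m_j^2\le m_3m_j$ for $j\ge3,$ we obtain $t^2\le m_1^2+m_2^2+m_3(3t-m_1-m_2).$ Hence
$$t(t-3m_3)\le m_1(m_1-m_3)+m_2(m_2-m_3)\le m_1(m_1+m_2-2m_3)\le m_1(t-3m_3).$$
Since $m_1<t$ and $t\ge3m_3,$ this forces $t=3m_3$ and equality everywhere. So each $m_j$ equals $0$ or $m_3,$ and $N=m_3C.$ The class $C$ is that of an irreducible curve with $C^2=0,$ and hence is nef.
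\end{proof}

From now on, fix $e=(1,1,1,2,2,2,2,2,2,2),$ so that $\sum_je_j=17.$ For $0<s<1,$ put
$$M(s)\coloneqq\sum_{j=1}^{10}(e_j-s)E_j,\qquad\omega(s)\coloneqq\min\{t\mid tH-M(s)\text{ is pseudo-effective}\}.$$
The function $\omega$ is convex, and hence continuous. By Riemann--Roch, classes of square zero and positive degree are pseudo-effective. Therefore
$$\omega(s)\le q(s)\coloneqq\Big(\sum\nolimits_j(e_j-s)^2\Big)^{1/2}=\sqrt{31-34s+10s^2}<6.$$

\begin{proposition}\label{prop omega}
The function $\omega$ is not piecewise linear with finitely many pieces.
\end{proposition}
\begin{proof}
Let $s_0=(17-3\sqrt{21})/10\in(0,1),$ which is a root of $10s^2-34s+10.$ Then $q(s_0)=\sqrt{21}$ and $\sum_j(e_j-s_0)=3\sqrt{21}.$ So the class $N=\sqrt{21}\,H-M(s_0)$ is nef by Lemma~\ref{lemma nef}. Let $\bar N$ be its Galois conjugate over $\QQ.$ Using $s_0+\bar s_0=17/5$ and $s_0\bar s_0=1,$ we compute
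\begin{equation}\label{eq conjugate}
N\cdot\bar N=-21-\sum\nolimits_j(e_j-s_0)(e_j-\bar s_0)=-\tfrac{21}{5}\ne0.
\end{equation}

Define $\tau(s)$ by $N\cdot(\tau(s)H-M(s))=0,$ that is, $\tau(s)=\sum_j(e_j-s)(e_j-s_0)/q(s_0).$ This is the tangent line to $q$ at $s_0.$ Since $N$ is nef, we have $\tau\le\omega\le q.$ Suppose that $\omega$ has finitely many linear pieces. Then $\omega=\tau$ in a neighborhood of $s_0.$ So for small $\varepsilon>0,$ the two classes
$$P_\pm=\tau(s_0\pm\varepsilon)H-M(s_0\pm\varepsilon)$$
are pseudo-effective and orthogonal to $N,$ and $P_++P_-=2N.$ They are not proportional to $N,$ because $(1-s)/(2-s)$ is injective in $s.$

Consider the Zariski decompositions $P_\pm=Q_\pm+Z_\pm,$ where $Q_\pm$ is nef and $Z_\pm$ is an effective $\RR$-divisor. They exist for all pseudo-effective real classes on a surface, see~\cite{Bou}. Since $N$ is nef, it is orthogonal to $Q_\pm$ and to every component of $Z_\pm.$ By the Hodge index theorem, $Q_\pm$ is a multiple of $N.$ Hence $Z_\pm\ne0,$ and the class of $Z_++Z_-$ is a nonzero multiple of $N.$ The components of $Z_\pm$ have integral classes, so they are orthogonal to $\bar N$ as well. It follows that $N\cdot\bar N=0,$ contradicting~\eqref{eq conjugate}.
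\end{proof}

The next lemma makes $\omega$ visible on the boundary of a convex body.

\begin{lemma}\label{lemma boundary}
Let $y_1,y_2,y_3$ be coordinates on $\PP^2$ such that the line $y_1=0$ contains no $p_j.$ For $k\geq 1,$ let $U_k\subseteq\CC[y_1,y_2,y_3]$ be graded subspaces in degrees at most $17k,$ with $U_kU_l\subseteq U_{k+l}.$ Suppose that for all integers $k\ge 1$ and $s\ge 0$:
\begin{enumerate}
\item every form of degree $17k-s$ in $U_k$ has multiplicity at least $ke_j-s$ at each $p_j$;
\item if $2\le s\le k,$ then $U_k$ contains all forms of degree $17k-s$ with this property.
\end{enumerate}
Then the closure $\Delta$ of $\bigcup_k\frac1kv(U_k)$ is not a polytope.
\end{lemma}
\begin{proof}
Consider the affine map $\pi(\beta)=(17-|\beta|,\,\beta_2+\beta_3).$ By Proposition~\ref{prop omega}, it suffices to show that the lower boundary of $\pi(\Delta)$ over the interval $(0,1)$ is the graph of $\omega.$

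Let $f\in U_k$ be a form of degree $17k-s$ with $0<s<k,$ and let $\beta=v(f).$ Then $f/y_1^{\beta_1}$ is a form of degree $\beta_2+\beta_3$ with the same multiplicities as $f$ at the $p_j.$ By (1), $\beta_2+\beta_3\ge k\,\omega(s/k).$ Since $\omega$ is continuous, no point of $\pi(\Delta)$ lies below its graph.

Conversely, let $\sigma\in(0,1)$ and $t$ be rational, with $\omega(\sigma)<t<17-\sigma.$ The class $tH-M(\sigma)$ is big. So for large and divisible $k,$ there is a nonzero form $f$ of degree $kt$ with multiplicity at least $k(e_j-\sigma)$ at each $p_j.$ By (2), $y_1^{k(17-\sigma-t)}f\in U_k.$ This gives a point $(\sigma,t')\in\pi(\Delta)$ with $t'\le t.$ As $\pi(\Delta)$ is compact, it contains the graph of $\omega.$
\end{proof}

\begin{theorem}\label{thm nonpolyhedral}
In both of the following cases, $\cL$ is ample and the generic infinitesimal Newton--Okounkov body $\Delta_p(\cL)$ is not a polytope.
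\begin{enumerate}
\item[(a)] $X=(\PP^2)^{10},$ $\cL=\cO(e_1,\ldots,e_{10}),$ and $p$ is any point.
\item[(b)] $X$ is the blow-up of $\PP^3$ in ten very general points of a plane, with exceptional divisors $\mathcal E_j,$ $\cL=\cO(17)\otimes\cO(-\sum_je_j\mathcal E_j),$ and $p$ is any point of $\PP^3$ outside of that plane.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\ell_{2j-1},\ell_{2j}$ be affine coordinates on the $j$-th factor, centered at $p.$ Then $G_k\coloneqq H^0(X,\cL^{\otimes k})$ is spanned by the products $f_1\cdots f_{10},$ where $f_j$ is a form of degree at most $ke_j$ in $\ell_{2j-1},\ell_{2j}.$ It is the inverse system of $\sum_j\langle L_{2j-1},L_{2j}\rangle^{ke_j+1}.$ By Lemma~\ref{lemma duality}, the set $v(G_k)\subseteq\NN^{20}$ is closed under decreasing entries. Hence its projection to the last three coordinates is its intersection with $\{\beta_1=\cdots=\beta_{17}=0\}.$ This intersection is $v(U_k),$ where $U_k$ is the restriction of $G_k$ to $W=\{y_1=\cdots=y_{17}=0\}.$

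For a very general basis $y_1,\ldots,y_{20},$ the points $p_j=\{\ell_{2j-1}=\ell_{2j}=0\}$ of $\PP(W)$ are very general, and none of them lies on the line $y_{18}=0.$ Projections of polytopes are polytopes, so it remains to check conditions (1) and (2) of Lemma~\ref{lemma boundary}. Condition (1) holds, since $\deg(f_1\cdots f_{10})=17k-s$ implies $\deg f_j\ge ke_j-s.$

For (2), let $2\le s\le k,$ put $\mu_j=ke_j-s\ge0,$ and let $\mathfrak p_j$ be the ideal of $p_j.$ By \cite[Lemma~3.2]{CH}, the ideals $\prod_j\mathfrak p_j^{\mu_j}$ and $\bigcap_j\mathfrak p_j^{\mu_j}$ agree in all degrees at least $\sum_j\mu_j=17k-10s.$ So the forms in (2) are spanned by products $f_1\cdots f_{10}\cdot f,$ where $f_j$ has degree $\mu_j$ in $\ell_{2j-1},\ell_{2j},$ and $f$ is any form of degree $9s$ on $W.$ Choose $s$ general lines through each $p_j.$ At most $s$ of these $10s$ lines pass through any point of $\PP(W),$ because $s\ge2.$ By Lemma~\ref{lemma products}, $f$ is a linear combination of products of $9s$ of their equations. Each such product raises the degree of $f_j$ by at most $s.$ Therefore $f_1\cdots f_{10}\cdot f\in U_k.$

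(b) The projections from the ten points define a morphism $X\to(\PP^2)^{10}.$ It contracts no curve, because the points are not collinear and the $j$-th projection is an isomorphism on $\mathcal E_j.$ The pullback of $\cO(e_1,\ldots,e_{10})$ is $\cL,$ which is therefore ample.

Choose coordinates $y_0,\ldots,y_3$ such that the plane is $\{y_0=0\},$ $p=(1:0:0:0),$ and $y_1,y_2,y_3$ induce the given very general basis at $p.$ Write a form of degree $17k$ as $\sum_sy_0^sf_{17k-s}(y_1,y_2,y_3).$ It has multiplicity at least $ke_j$ at $p_j$ if and only if each $f_{17k-s}$ has multiplicity at least $ke_j-s$ at $p_j.$ Setting $y_0=1$ thus identifies $H^0(X,\cL^{\otimes k})$ with a graded space $U_k$ as in Lemma~\ref{lemma boundary}, and the claim follows.
\end{proof}

Two problems remain open. Corollary~\ref{cor semigroup} and Theorem~\ref{thm nonpolyhedral} lie on opposite sides of the first one, and Theorem~\ref{thm main} and Remark~\ref{remark revlex} on opposite sides of the second.

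\begin{question}
For which products $\PP^{k_1}\times\cdots\times\PP^{k_r}$ is the multigraded value semigroup of a very general infinitesimal flag finitely generated?
\end{question}

\begin{question}
For which monomial orderings are the standard monomials of $\gin(I_d)$ given, for all $d,$ by the sumset of those for the vectors $\chi^{T_1},\ldots,\chi^{T_{d_n}},$ where $T_h=\{j\mid d_j\ge h\}$?
\end{question}

\end{document}
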